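\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{thm}{Theorem}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}(\R)}
\newcommand{\A}{\mathcal{A}_g}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Closed-Form Certificate for Super-Resolution from\\ Short-Time Fourier Transform Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spike train can be recovered from the frequencies $|f|\leq f_c$ of its short-time Fourier transform (STFT) by minimizing total variation. For a Gaussian window of width $\sigma=1/(4f_c)$, Aubel, Stotz, and B\"olcskei proved that dual certificates exist for all sign patterns, and that recovery is exact, when the minimum spike spacing satisfies $\Delta>1/f_c$. Their certificate is obtained from a possibly infinite linear system and then has to be estimated. In this paper, we write down a certificate in closed form. Its modulus is bounded by one because at most one player in a tournament can win every match. The resulting short proof needs no numerical estimates and applies to all $\sigma>0$, $f_c>0$, and $\Delta>0$.
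\end{abstract}

\noindent\textbf{Keywords:} Super-resolution, dual certificates, short-time Fourier transform, interpolation by entire functions.

\section{Introduction}

Guarantees for recovering a spike train by total variation minimization usually rest on a \emph{dual certificate}: a function in the range of the adjoint measurement operator that takes prescribed unimodular values at the spikes and has modulus less than one elsewhere. For Fourier measurements with cutoff frequency $f_c$, Cand\`es and Fernandez-Granda~\cite{CFG} construct certificates when the spikes are $2/f_c$ apart. They place a kernel and its derivative at each spike, solve a linear system for the coefficients, and bound the result separately near the spikes and far from them. Aubel, Stotz, and B\"olcskei~\cite[Thm.~4]{ASB14} adapt this scheme to short-time Fourier transform (STFT) measurements with a Gaussian window of width $\sigma=1/(4f_c)$ and obtain the condition $\Delta>1/f_c$ on the minimum spacing. The complete proof appears in~\cite{ASB18}, with computations specific to this choice of $\sigma$. Certificates for convolution measurements are also obtained from linear systems, under separation conditions tied to the kernel width, by Bendory, Dekel, and Feuer~\cite{BDF} and, for sampled data, by Bernstein and Fernandez-Granda~\cite{BFG}. It is observed in~\cite[Sec.~2]{BDF} that uniqueness alone is immediate when a whole Gaussian convolution is measured. That observation applies to the STFT too, so the substance of~\cite[Thm.~4]{ASB14} is the existence of the certificates.

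\medskip
\textit{Contributions:} We prove both assertions of~\cite[Thm.~4]{ASB14}, existence of certificates and exact recovery, for finitely or infinitely many spikes and assuming only $\Delta>0$. For spikes $t_\ell$ and signs $\varepsilon_\ell$, our certificate is
\[
 \sum_{\ell}\varepsilon_\ell\,\sinc\big(2\pi f_c(t-t_\ell)\big)\prod_{k\neq\ell}\cos^2\frac{\pi(t-t_\ell)}{2(t_k-t_\ell)}.
\]
There is no system to solve, no derivative to control, and no splitting into near and far regions. A single inequality bounds this function and shows that it lies in the range of the adjoint operator.

Several ingredients have precedents. Interpolation by nonnegative fundamental functions with sum one goes back to Fej\'er~\cite{Fejer}. Lagrange-type products of trigonometric factors, with frequencies adapted to the distances between nodes, are used by Li and Liao~\cite{LL} to bound singular values of Fourier matrices. Undoing a Gaussian convolution by integrating in the imaginary direction is the classical inversion of the Weierstrass transform~\cite[Chap.~VIII]{HW}. The tournament bound of Theorem~\ref{thm:p} and the certificate above are, to our knowledge, new.

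\medskip
\textit{Notation and preparatory material:} We write $\M$ for the space of finite complex Borel measures on $\R$, $\|\cdot\|_{\mathrm{TV}}$ for its total variation norm, and $\delta_t$ for the unit mass at $t$. We set $\sinc x\defeq(\sin x)/x$ and $\sinc 0\defeq1$, so that $|\sinc x|<1$ for real $x\neq0$. Empty products equal $1$. Besides Fubini's theorem, we use three textbook facts. A measure in $\M$ is determined by its Fourier transform. The mean of an entire function over a circle is its value at the center. If the $h_k$ are entire and $\sum_k|1-h_k|$ converges uniformly on compact sets, then $\prod_kh_k$ is entire~\cite[Thm.~15.6]{Rudin}.

\section{Statement of the problem}

Let $T=\{t_\ell\}_{\ell\in\Omega}$ be a closed discrete set of distinct real points, indexed by a finite or countable set $\Omega$. The unknown spike train is
\[
 \mu=\sum_{\ell\in\Omega}a_\ell\delta_{t_\ell},\qquad a_\ell\in\C\setminus\{0\},\qquad\sum_{\ell\in\Omega}|a_\ell|<\infty,
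\]
and its minimum spacing is $\Delta\defeq\inf_{k\neq\ell}|t_k-t_\ell|$. If $T$ has fewer than two points, we let $\Delta$ be any positive number. The window is an arbitrary Gaussian,
\[
 g(t)=\kappa e^{-\gamma t^2},\qquad\kappa,\gamma>0,\qquad m\defeq\int_\R g(t)\,\dd t.
\]
This covers both normalizations that occur in~\cite{ASB14}, namely $\kappa=\sigma^{-1/2}$ with $\gamma=1/(2\sigma^2)$ or with $\gamma=\pi/(2\sigma^2)$.

Given $f_c>0$, the measurement operator $\A\colon\M\to L^1(\R^2)$ is defined by
\[
 (\A\nu)(\tau,f)\defeq\int_\R g(t-\tau)e^{-2\pi ift}\,\dd\nu(t)\quad\text{for }|f|\leq f_c,
\]
and $(\A\nu)(\tau,f)\defeq0$ for $|f|>f_c$. Its adjoint sends $c\in L^\infty(\R^2)$ to the bounded continuous function
\begin{equation}\label{eq:adjoint}
 (\A^*c)(t)=\int_{-f_c}^{f_c}\int_\R c(\tau,f)\,g(t-\tau)e^{2\pi ift}\,\dd\tau\,\dd f.
\end{equation}
The recovery program is
\[
 (\mathrm{SR})\qquad\underset{\nu\in\M}{\text{minimize}}\ \|\nu\|_{\mathrm{TV}}\quad\text{subject to}\quad\A\nu=\A\mu.
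\]
For a sequence $\varepsilon=\{\varepsilon_\ell\}_{\ell\in\Omega}$ of complex numbers of modulus one, we say that $c_0\in L^\infty(\R^2)$ \emph{certifies} $\varepsilon$ if
\begin{align}
 \forall\ell\in\Omega,\quad&(\A^*c_0)(t_\ell)=\varepsilon_\ell,\label{eq:interp}\\
 \forall t\in\R\setminus T,\quad&|(\A^*c_0)(t)|<1.\label{eq:strict}
\end{align}
The theorem of Aubel, Stotz, and B\"olcskei states that, for $\sigma=1/(4f_c)$ and $\Delta>1/f_c$, every such $\varepsilon$ can be certified and $\mu$ is the unique solution of (SR).

\section{Reconstruction from a single frequency}

We first settle uniqueness, following the observation in~\cite[Sec.~2]{BDF}. Only the measurements at $f=0$ are needed.

\begin{thm}[Uniqueness]\label{thm:unique}
The only feasible point of $(\mathrm{SR})$ is $\mu$.
\end{thm}

\begin{proof}
Let $\nu$ be feasible. The function $\A(\nu-\mu)$ is continuous on the strip $|f|\leq f_c$ and vanishes almost everywhere, so it vanishes on the whole strip. At $f=0$ this says that $g*(\nu-\mu)=0$. Since the Fourier transform of $g$ has no zeros, that of $\nu-\mu$ vanishes identically. Hence $\nu=\mu$.
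\end{proof}

\section{Construction of the certificate}

Assume now that $\Delta>0$. For distinct $k,\ell\in\Omega$ and $z\in\C$, set
\[
 \theta_{\ell k}(z)\defeq\frac{\pi(z-t_\ell)}{2(t_k-t_\ell)},\qquad p_\ell(z)\defeq\prod_{k\neq\ell}\cos^2\theta_{\ell k}(z).
\]
On either side of $t_\ell$, the $n$th nearest spike is at distance at least $n\Delta$. Thus $\sum_{k\neq\ell}|\sin^2\theta_{\ell k}|$ converges uniformly on compact sets, and $p_\ell$ is entire. Since $\theta_{\ell k}(t_\ell)=0$ and $\theta_{\ell k}(t_k)=\pi/2$, we have
\begin{equation}\label{eq:lagrange}
 p_\ell(t_\ell)=1\qquad\text{and}\qquad p_\ell(t_k)=0\quad\text{for }k\neq\ell.
\end{equation}
The following inequality is the key step.

\begin{thm}[Tournament bound]\label{thm:p}
For all $\tau,s\in\R$,
\begin{equation}\label{eq:key}
 \sum_{\ell\in\Omega}|p_\ell(\tau+is)|\leq M(s)\defeq\prod_{n=1}^\infty\cosh^2\frac{\pi s}{n\Delta}.
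\end{equation}
Moreover, $M(0)=1$ and $\int_\R g(s)M(s)\,\dd s<\infty$.
\end{thm}

\begin{proof}
Fix $z=\tau+is$ and put
\[
 w_{\ell k}\defeq\frac{|\cos\theta_{\ell k}(z)|^2}{\cosh\big(\pi s/(t_k-t_\ell)\big)}\geq0.
\]
From $\theta_{\ell k}+\theta_{k\ell}=\pi/2$ and the identity $|\cos\theta|^2+|\sin\theta|^2=\cosh(2\operatorname{Im}\theta)$, we get
\[
 w_{\ell k}+w_{k\ell}=1.
\]
Let every two elements of a finite set $F\subseteq\Omega$ play one match, independently of the other matches, with $\ell$ beating $k$ with probability $w_{\ell k}$. At most one player wins all of their matches, so
\[
 \sum_{\ell\in F}\ \prod_{k\in\Omega\setminus\{\ell\}}w_{\ell k}\ \leq\ \sum_{\ell\in F}\ \prod_{k\in F\setminus\{\ell\}}w_{\ell k}\ =\ \sum_{\ell\in F}\mathbb{P}[\ell\text{ wins every match}]\ \leq\ 1.
\]
The lower bound $n\Delta$ on the distance to the $n$th spike on each side gives
\[
 |p_\ell(z)|=\prod_{k\neq\ell}\cosh\frac{\pi s}{t_k-t_\ell}\ \prod_{k\neq\ell}w_{\ell k}\ \leq\ M(s)\prod_{k\neq\ell}w_{\ell k}.
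\]
Summing over $\ell\in F$ and taking the supremum over $F$ proves~\eqref{eq:key}.

Clearly $M(0)=1$. Choose an integer $N>\pi^2/(\gamma\Delta^2)$. Using $\cosh x\leq e^{|x|}$ for the factors with $n\leq N$ and $\cosh x\leq e^{x^2/2}$ for the others, together with $\sum_{n>N}n^{-2}\leq1/N$, we obtain
\[
 M(s)\leq\exp\Big(\frac{2\pi N|s|}{\Delta}+\frac{\pi^2s^2}{N\Delta^2}\Big).
\]
The coefficient of $s^2$ is less than $\gamma$, so $gM$ is integrable.
\end{proof}

We can now prove the main result, which contains~\cite[Thm.~4]{ASB14} as the case $\sigma=1/(4f_c)$, $\Delta>1/f_c$.

\begin{thm}[Exact recovery]\label{thm:main}
Let $g$ be any Gaussian window, let $f_c>0$, and suppose that $\Delta>0$. For every sequence $\varepsilon=\{\varepsilon_\ell\}_{\ell\in\Omega}$ of complex numbers of modulus one, there is a $c_0\in L^\infty(\R^2)$ satisfying~\eqref{eq:interp} and~\eqref{eq:strict}. Furthermore, $\mu$ is the unique solution of $(\mathrm{SR})$.
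\end{thm}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:unique}. For the first, define
\begin{equation}\label{eq:c}
 u_\ell(\tau)\defeq\frac1{m^2}\int_\R g(s)\,p_\ell(\tau+is)\,\dd s,\qquad c_0(\tau,f)\defeq\frac1{2f_c}\sum_{\ell\in\Omega}\varepsilon_\ell\,u_\ell(\tau)\,e^{-2\pi ift_\ell}.
\end{equation}
By Theorem~\ref{thm:p},
\begin{equation}\label{eq:u}
 \forall\tau\in\R,\quad\sum_{\ell\in\Omega}|u_\ell(\tau)|\leq\frac1{m^2}\int_\R g(s)M(s)\,\dd s<\infty.
\end{equation}
Hence $c_0\in L^\infty(\R^2)$. The same bounds make all sums and integrals below absolutely convergent.

Fix $t\in\R$. In the polar coordinates $\tau+is=t+re^{i\varphi}$, the weight $g(t-\tau)g(s)=\kappa^2e^{-\gamma r^2}$ does not depend on $\varphi$, and its total mass is $m^2$. The mean value property of the entire function $p_\ell$ therefore yields
\[
 \int_\R g(t-\tau)u_\ell(\tau)\,\dd\tau=\frac1{m^2}\iint_{\R^2}g(t-\tau)g(s)\,p_\ell(\tau+is)\,\dd\tau\,\dd s=p_\ell(t).
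\]
Inserting~\eqref{eq:c} into~\eqref{eq:adjoint} and integrating first in $\tau$ and then in $f$, we find
\begin{equation}\label{eq:cert}
 (\A^*c_0)(t)=\sum_{\ell\in\Omega}\varepsilon_\ell\,p_\ell(t)\,\sinc\big(2\pi f_c(t-t_\ell)\big).
\end{equation}
By~\eqref{eq:lagrange}, this function satisfies~\eqref{eq:interp}. For real $t$, the numbers $p_\ell(t)$ are nonnegative, and their sum is at most $1$ by~\eqref{eq:key} with $s=0$. If $t\notin T$, every $\sinc$ factor in~\eqref{eq:cert} has modulus less than $1$. So either all $p_\ell(t)$ vanish and $(\A^*c_0)(t)=0$, or
\[
 |(\A^*c_0)(t)|<\sum_{\ell\in\Omega}p_\ell(t)\leq1.
\]
This proves~\eqref{eq:strict}.
\end{proof}

Formula~\eqref{eq:cert} separates the roles of the two STFT variables. The time shifts produce the functions $p_\ell$, which interpolate and keep the modulus at most one. The frequency band produces the $\sinc$ factors, whose only task is to make the inequality strict. This is why $f_c$ imposes no threshold on $\Delta$.

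\section{Size of the certificate}

The proof is complete. We close with three remarks on how the spacing affects the size of $c_0$.

\medskip
\textit{Well-separated spikes:} Let $T$ be nonempty. Since $|\A^*c|\leq2f_cm\|c\|_{L^\infty}$, any $c$ satisfying~\eqref{eq:interp} has $\|c\|_{L^\infty}\geq1/(2f_cm)$. Applying $\cosh x\leq e^{x^2/2}$ to every factor of $M$ gives $M(s)\leq\exp(\pi^4s^2/(6\Delta^2))$. For $\gamma=\pi/(2\sigma^2)$, $\sigma=1/(4f_c)$, and $\Delta>1/f_c$, it then follows from~\eqref{eq:c} and~\eqref{eq:u} that
\[
 \|c_0\|_{L^\infty}\leq\frac1{2f_cm}\Big(1-\frac{\pi^3}{48}\Big)^{-1/2}<\frac{1.7}{2f_cm}.
\]
In this regime of~\cite{ASB14}, the norm of $c_0$ is thus within a factor $1.7$ of the smallest possible.

\medskip
\textit{Two close spikes:} For $t_1=0$ and $t_2=\Delta$, we have $p_1(t)=\cos^2(\pi t/(2\Delta))$, $p_2=1-p_1$, and
\[
 u_{1,2}(\tau)=\frac1{2m}\Big(1\pm e^{\pi^2/(4\gamma\Delta^2)}\cos\frac{\pi\tau}{\Delta}\Big).
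\]
Our $c_0$ can therefore be very large when $\Delta$ is much smaller than the window width. Theorem~\ref{thm:main}, like~\cite[Thm.~4]{ASB14}, concerns noiseless data observed at all time shifts, and makes no claim about stability.

\medskip
\textit{Necessity of separation:} By~\eqref{eq:adjoint}, $\A^*c$ is Lipschitz for every $c\in L^\infty(\R^2)$, with constant at most $2f_c(\|g'\|_{L^1}+\pi f_cm)\|c\|_{L^\infty}$. List the closed discrete set $T$ in increasing order and assign the signs $+1$ and $-1$ alternately. A Lipschitz function can take these values only if the gaps of $T$ are bounded away from zero. Consequently, every sign pattern on $T$ can be certified if and only if $\Delta>0$.

\begin{thebibliography}{9}

\bibitem{CFG} E.~J. Cand\`es and C.~Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Comm. Pure Appl. Math.}, vol.~67, no.~6, pp.~906--956, 2014.

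\bibitem{ASB14} C.~Aubel, D.~Stotz, and H.~B\"olcskei, ``Super-resolution from short-time Fourier transform measurements,'' in \emph{Proc. IEEE ICASSP}, 2014, pp.~36--40, arXiv:1403.2239.

\bibitem{ASB18} C.~Aubel, D.~Stotz, and H.~B\"olcskei, ``A theory of super-resolution from short-time Fourier transform measurements,'' \emph{J. Fourier Anal. Appl.}, vol.~24, no.~1, pp.~45--107, 2018, arXiv:1509.01047.

\bibitem{BDF} T.~Bendory, S.~Dekel, and A.~Feuer, ``Robust recovery of stream of pulses using convex optimization,'' \emph{J. Math. Anal. Appl.}, vol.~442, 2016, arXiv:1412.3262.

\bibitem{BFG} B.~Bernstein and C.~Fernandez-Granda, ``Deconvolution of point sources: A sampling theorem and robustness guarantees,'' \emph{Comm. Pure Appl. Math.}, vol.~72, 2019, arXiv:1707.00808.

\bibitem{Fejer} L.~Fej\'er, ``\"Uber Interpolation,'' \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, pp.~66--91, 1916.

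\bibitem{LL} W.~Li and W.~Liao, ``Stable super-resolution limit and smallest singular value of restricted Fourier matrices,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~51, pp.~118--156, 2021.

\bibitem{HW} I.~I. Hirschman and D.~V. Widder, \emph{The Convolution Transform}. Princeton University Press, 1955.

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
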